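\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{\mathord{\restriction}}

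\title{Cardinal preservation does not imply precipitousness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a 1982 question of Baumgartner and Taylor by constructing a normal ideal on $\omega_1$ that preserves $\omega_2$ but is not precipitous. The ideal lives in a small generic extension of any mouse with a Woodin cardinal and a measurable cardinal above it. In this extension $\CH$ holds, no ideal on $\omega_1$ is precipitous, and $2^{\omega_1}=\omega_4$. This is the least value of $2^{\omega_1}$ at which there can be a counterexample.
\end{abstract}

All ideals on $\omega_1$ in this paper are proper, countably complete and contain the singletons. Forcing with $\wp(\omega_1)/\mathcal I$ produces an ultrafilter $U$ on $\wp(\omega_1)^V$, and $\mathcal I$ is \emph{precipitous} if $\Ult(V,U)$ is forced to be well-founded. The ultrapower is always an $\omega$-model, so the forcing always collapses $\omega_1$. The ideal is \emph{$\omega_2$-preserving} if $\omega_2^V$ is forced to remain a cardinal. Saturated ideals have both properties.

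Sargsyan \cite{Sar} studies which hypotheses yield precipitous ideals on $\omega_1$, or embeddings like that of the stationary tower, and obtains negative results from extender models. A classical source of positive results is cardinal preservation. Baumgartner and Taylor proved that it implies precipitousness when $2^{\omega_1}=\omega_2$, and asked whether this holds outright (\cite[Question 6.5]{BT}; see also \cite{JLar}).

\begin{question}[Baumgartner--Taylor]\label{bt}
Is every $\omega_2$-preserving ideal on $\omega_1$ precipitous?
\end{question}

Their argument extends by one cardinal. We claim no novelty for this extension (compare \cite{CE}), but include it because it shows what a counterexample has to do.

\begin{theorem}\label{positive}
If $2^{\omega_1}\le\omega_3$, then every $\omega_2$-preserving ideal on $\omega_1$ is precipitous.
\end{theorem}

\begin{proof}
The forcing has size at most $\omega_3$, so it preserves $\omega_4$. A lemma of Shelah \cite[Chapter VII]{Sh} says that if $\nu$ is regular in $V$ and $(\nu^+)^V$ is a cardinal in an outer model, then $\cf(\nu)=\cf(|\nu|)$ there. So both $\omega_2^V$ and $\omega_3^V$ keep uncountable cofinality. Hence every countable subset of $\omega_3^V$ in the extension is covered by a set of size $\omega_1$ in $V$.

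Suppose $A$ forces that $(\dot f_n:n<\omega)$ is descending in the ultrapower. Fix for each $n$ a maximal antichain deciding $\dot f_n$. By covering, there is a positive $B\subseteq A$ compatible with at most $\omega_1$ members of each antichain. By countable completeness these members can be made disjoint, so there are functions $g_n\in V$ such that $B$ forces $[\dot f_n]=[g_n]$. Then $g_{n+1}(\xi)<g_n(\xi)$ for all $n$ and almost all $\xi\in B$, which is impossible.
\end{proof}

Our main theorem answers Question \ref{bt} negatively, at the first value of $2^{\omega_1}$ that Theorem \ref{positive} leaves open.

\begin{theorem}\label{main}
Suppose $\M$ is a countable iterable mouse satisfying $\ZFC+$``there is a Woodin cardinal with a measurable cardinal above it''. Let $\delta$ be its least measurable cardinal. Then $\M$ has a generic extension $W$, by a poset of size $(\delta^{++})^\M$, in which
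\begin{enumerate}
\item $\CH$ holds and $2^{\omega_1}=\omega_4$,
\item there is a normal $\omega_2$-preserving ideal on $\omega_1$, and
\item there is no precipitous ideal on $\omega_1$.
\end{enumerate}
\end{theorem}

Such a mouse exists if there are two Woodin cardinals with a measurable cardinal above them \cite{Many}. The forcing is small, so $W$ keeps the large cardinals of $\M$ above $\delta$. In particular, the theorem applies to the mouse with a Woodin limit of Woodin cardinals considered in \cite{Sar}.

The same method separates the two notions that go by the name of presaturation. In \cite{BT} the word means precipitous and $\omega_2$-preserving. In \cite{Woo}, an ideal is \emph{$\omega$-presaturated} if, given countably many maximal antichains, there are densely many conditions compatible with at most $\omega_1$ members of each. This implies that $\omega_3^V$ keeps uncountable cofinality.

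\begin{theorem}\label{second}
Assume $\GCH$ and that there is a supercompact cardinal. Then some generic extension has a normal, precipitous, $\omega_2$-preserving ideal on $\omega_1$ that forces its $\omega_3$ to have cofinality $\omega$. This ideal is not $\omega$-presaturated.
\end{theorem}

The proof of Theorem \ref{main} goes as follows. Section \ref{s:small} shows that no forcing of size $\delta^{++}$ adds a well-founded ultrapower of $\M$ with critical point $\omega_1^\M$. Sections \ref{s:stretch} and \ref{s:res} show that a forcing of this size can nevertheless keep $\delta$ uncountable and add a normal ultrafilter on $\omega_1^\M$ over a L\'evy collapse of $\M$ in which $\delta=\omega_2$. Section \ref{s:code} presents the resulting extension as a generic extension by an ideal.

Several ingredients adapt known arguments. Section \ref{s:small} follows the reflection and comparison argument that opens \cite{Sar}; see also \cite{SV}. It is reported in \cite{Sar} that Woodin knew how to exclude tower-like embeddings below the first Woodin cardinal of a mouse. Lemma \ref{hull} is a form of the usual proof of Chang's Conjecture from a measurable cardinal. Lemma \ref{equiv} is the method used in \cite{LSS} to analyze $\Sigma_1(\omega_1)$ statements. The poset of Section \ref{s:res} is a variant of the one of Claverie and Schindler \cite{CS}, which builds on Jensen's $\mathcal L$-forcing; related posets appear in \cite{KLZ,DV}. We need more control over its size and over cofinalities, so we give a full proof. Coding information into a generic ultrafilter, and changing values of the image of a generic, are familiar from work of Gitik and Woodin; see for example \cite{Git}.

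Suppose $R$ is a transitive model of $\ZFC^-$ and $\kappa=\omega_1^R$. An ultrafilter on $\wp(\kappa)^R$ is \emph{$R$-normal} if it contains no bounded set and every regressive function in $R$ is constant on one of its members. We write $\Add(\omega_1,X)$ for the poset of countable partial functions from $X\times\omega_1$ to $2$, and $\pi[X]$ for the pointwise image of $X$.

\section{No small generic embeddings}\label{s:small}

We use the fine structure of \cite{OIMT}, and iterable means $(0,\omega_1+1)$-iterable. Let $\M$ be as in Theorem \ref{main} and put $\kappa=\omega_1^\M$. We take $\delta$ to be the least critical point of a total extender on the $\M$-sequence. By minimality there is only one such extender with critical point $\delta$. It is a normal measure, indexed below $(\delta^{++})^\M$.

\begin{proposition}\label{nosmall}
No poset of size at most $\delta^{++}$ in $\M$ adds a nonprincipal $\M$-countably complete ultrafilter $U$ on $\wp(\kappa)^\M$ such that $\Ult(\M,U)$ is well-founded.
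\end{proposition}

\begin{proof}
Put $\tau=\delta^{++}$ and $\theta=\tau^{+3}$, computed in $\M$. If the proposition fails, there are an $\M$-generic $h\subseteq\Col(\omega,\tau)$ and an ultrapower embedding $j:\M\to\M'\subseteq\M[h]$ with critical point $\kappa$ and $\M'$ transitive. Consider the following statement about $\M$.
\begin{quote}
$(*)$ There are a passive $\Q\lhd\M|\omega_1^\M$ satisfying $\ZFC^-$, an elementary $\pi:\N\to\M|\theta$ with $\N$ transitive, and an $\N$-generic $k\subseteq\Col(\omega,\pi^{-1}(\tau))$, such that $\Q$ is a countable element of $\N[k]$ and contains a real that is not in $\N$.
\end{quote}
The corresponding statement about $\M'$ is true: take a level $\Q$ of $\M'$ in which $\kappa$ is countable, and use $\N=\M|\theta$, $\pi=j\rest\N$ and $k=h$. By $\Sigma^1_1$-absoluteness, $\M'$ believes that witnesses exist in a collapse extension. So $\M$ believes the same about itself, and $(*)$ is true. Fix witnesses for it.

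Let $\lambda=\omega_1^{\N[k]}$ and $\P=\N|\lambda$. Both $\P$ and $\Q$ are iterable, and we compare them. Let $\P_\alpha,\Q_\alpha$ be the models at stage $\alpha$, let $\gamma_\alpha$ be the index of their least disagreement, and let $\P',\Q'$ be the final models. Since $\Q$ has a real outside $\P$, the branch from $\P$ to $\P'$ does not drop and $\P'\unlhd\Q'$.

Let $\delta'$ be the unique measurable cardinal of $\P'$. Only two cardinals of $\P'$ lie above it. Each $\gamma_\alpha$ is a cardinal of $\P'$ or its height. If an extender $E$ used in the comparison is not a normal measure, then by the initial segment condition $\crit(E)$ is measurable in $\P'$, so $\crit(E)=\delta'$.

Let $\xi$ be the first stage with $\gamma_\xi>\delta'$, or the final stage if there is none. Only finitely many stages follow $\xi$. An extender $E$ used at a stage $\alpha<\xi$ is a normal measure, so $\crit(E)^+$ is the largest cardinal of $\P'|\gamma_\alpha$. It follows that the critical points increase and that both trees are linear up to stage $\xi$.

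An extender used at a stage $\alpha\ge\xi$ has critical point $\delta'$, so it is not applied to a model from before stage $\xi$. Thus $\P_\xi$ lies on the branch to $\P'$. No further extender is used on this branch, because it would move the measurable cardinal of $\P_\xi$ above $\delta'$. Hence $\P'=\P_\xi$, and the $\P$-side only iterates its total measure.

Let $\delta_\alpha$ be the measurable cardinal of $\P_\alpha$. For $\alpha<\xi$ we have $\gamma_\alpha<(\delta_\alpha^{++})^{\P_\alpha}$. Otherwise the $\P$-side would never move again, and we would get $\delta'=\delta_\alpha<\gamma_\alpha$. So the first $\xi$ stages are also the first $\xi$ stages of the comparison of $\Q$ with $\P|(\delta_0^{++})^\P$. These two premice are countable in $\N[k]$, and $\N[k]$ can compute a linear comparison. The termination argument of the Comparison Lemma, carried out in $\N[k]$, gives $\xi<\lambda$. Then $\Q'$ is countable in $\N[k]$. This contradicts $\P'\unlhd\Q'$, as $\P'$ has height at least $\lambda$.
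\end{proof}

\section{On normal ultrafilters over iterates}\label{s:stretch}

In this section and the next, we assume $\GCH$ and let $\mu$ be a normal measure on a cardinal $\delta$. Put
\[
\bP=\Col(\omega_1,<\delta)\times\Add(\omega_1,\delta).
\]
This poset is $\sigma$-closed and $\delta$-c.c., and it is forcing equivalent to $\Col(\omega_1,<\delta)$.

If $\mu\in X\prec H_{\delta^{++}}$, let $a^X$ be the transitive collapse of $(X\cap H_{\delta^+},\in,\mu\cap X)$. For a structure $a$ of this kind, $a_\xi$ denotes its $\xi$th iterate by its measure.

\begin{definition}
Suppose $a$ is countable. A \emph{solution} for $a$ is a pair $(G,U)$ such that $G$ is generic over $a_{\omega_1}$ for its version of $\bP$, and $U$ is an $a_{\omega_1}[G]$-normal ultrafilter on $\omega_1^a$.
\end{definition}

The measurable cardinal of $a_{\omega_1}$ is the true $\omega_1$, and this ordinal is the $\omega_2$ of $a_{\omega_1}[G]$.

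\begin{lemma}\label{hull}
If $X\prec H_{\delta^{++}}$ is countable and $\mu\in X$, then $a^X$ has a solution.
\end{lemma}

\begin{proof}
Let $\kappa=X\cap\omega_1$. We build a continuous chain $(X_\xi:\xi\le\omega_1)$ with $X_0=X$. Along with it we build increasing $X_\xi$-generic filters $H_\xi\subseteq\bP\cap X_\xi$ and decreasing conditions $q_\xi\in\bP$, for $\xi<\omega_1$. We require that $q_\xi$ be a lower bound of $H_\xi$, and that it decide $\dot f(\kappa)$ for every name $\dot f\in X_\xi$ for a function from $\omega_1$ to $\omega_1$. We can start by $\sigma$-closure, and at limit stages we take unions.

Given stage $\xi$, choose $c\in\bigcap(\mu\cap X_\xi)$ with $q_\xi\in V_c$, and set
\[
X_{\xi+1}=\{f(c):f\in X_\xi,\ \dom(f)=\delta\}.
\]
By normality, $X_{\xi+1}\cap V_c=X_\xi\cap V_\delta$, and the collapse of $X_{\xi+1}$ is the ultrapower of the collapse of $X_\xi$. Since $\bP\cap V_c$ is $c$-c.c., $H_\xi$ is $X_{\xi+1}$-generic for $\bP\cap V_c$. Extend it to an $X_{\xi+1}$-generic $H_{\xi+1}$ with $H_{\xi+1}\cap V_c=H_\xi$. The new information in $H_{\xi+1}$ is on coordinates at least $c$, so $q_\xi$ and $H_{\xi+1}$ have a common lower bound. Strengthen it to obtain $q_{\xi+1}$.

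Let $\sigma$ be the collapsing map of $X_{\omega_1}$ and let $G=\sigma[\bigcup_\xi H_\xi]$. For a name $\dot A\in X_{\omega_1}$ for a subset of $\omega_1$, put $\sigma(\dot A)^G$ into $U$ if some $q_\xi$ forces $\kappa\in\dot A$. This does not depend on the name, since each member of $\bigcup_\xi H_\xi$ lies above some $q_\xi$. The set $U$ is an ultrafilter containing no bounded set. If $\dot f\in X_{\omega_1}$ names a regressive function, some $q_\xi$ forces $\dot f(\kappa)=\zeta$ for a fixed $\zeta<\kappa$. So $U$ is normal.
\end{proof}

A pair $(S,J)$, where $S$ is a countable transitive model of $\ZFC$ and $J$ is a normal precipitous ideal on $\omega_1$ in $S$, is \emph{iterable} if all its iterations by generic ultrapowers are well-founded. This is a $\Pi^1_2$ condition. A \emph{stretcher} for $a$ is an iterable pair $(S,J)$ such that $S\models$ ``$a$ is countable and has a solution''. Thus the existence of a stretcher is $\Sigma^1_3$ in a code for $a$.

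\begin{lemma}\label{equiv}
If $a$ has a stretcher, then $a$ has a solution. The converse holds if there are a Woodin cardinal $\Lambda$ and a measurable cardinal $\Omega>\Lambda$.
\end{lemma}

\begin{proof}
Iterate a stretcher $\omega_1$ times. The last model contains $a$ and computes $\omega_1$ correctly, so its solution for $a$ is a true solution.

Conversely, let $R$ be the collapse of a countable elementary submodel of a large $V_\theta$ containing $a$, $\Lambda$ and $\Omega$. Write $\bar\Lambda,\bar\Omega$ for their images. Let $k$ be $R$-generic for $\Col(\omega_1,<\bar\Lambda)^R$, and put $S=V_{\bar\Omega}^{R[k]}$. The nonstationary ideal $J$ of $S$ is precipitous in $R[k]$, because $\bar\Lambda$ is Woodin in $R$. The pair $(S,J)$ is iterable because $R$ is linearly iterable by a measure on $\bar\Omega$. For these two facts see \cite[Chapters 2--4]{Woo}. Finally, $\omega_1^S=\omega_1^R$, so the solution for $a$ in $R$ is still a solution in $S$.
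\end{proof}

\begin{proposition}\label{solution}
Suppose $\delta<\Lambda<\Omega$, where $\Lambda$ is Woodin and $\Omega$ is measurable. Let $g$ be generic for a poset in $V_\Lambda$. Suppose that in $V[g]$, $X$ is a countable elementary submodel of $H_{\delta^{++}}^V$ with $\mu\in X$. Then $a^X$ has a solution in $V[g]$.
\end{proposition}

\begin{proof}
Suppose $p$ forces that $\dot X$ is a counterexample. Let $g'$ be generic for the countable stationary tower at $\Lambda$, and let $j:V\to M$ be its embedding. Then $j(\omega_1)=\Lambda$, and $M$ is closed under $\omega$-sequences in $V[g']$ \cite{Lar}. In $V[g']$ we can therefore choose a $V$-generic $g$ containing $p$. Put $X=\dot X^g$.

In $M$, the set $j[X]$ is a countable elementary submodel of $j(H_{\delta^{++}}^V)$ containing $j(\mu)$, and its associated structure is $a^X$. By Lemmas \ref{hull} and \ref{equiv} applied in $M$, the structure $a^X$ has a stretcher in $M$. It has one in $V[g']$ too, since the two models have the same reals.

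Now $V[g']$ is a generic extension of $V[g]$ by a poset of size less than the measurable cardinal $\Omega$. By the Martin--Solovay theorem \cite{MS}, $\Sigma^1_3$ statements are absolute between these models. So $a^X$ has a stretcher in $V[g]$, and hence a solution. This is a contradiction.
\end{proof}

\section{Making $H_{\delta^+}$ an iterate of a countable model}\label{s:res}

Put $\Delta=(\delta^{++})^V$. A \emph{block} is a transitive $K\prec H_\Delta$ of size $\delta^+$ that contains $\mu$ and is closed under $\delta$-sequences. Every block includes $H_{\delta^+}$, and its height has cofinality $\delta^+$. Fix a block $K_0$.

\begin{definition}
A \emph{resolution} is a sequence $(X_\xi,c_\xi:\xi<\delta)$, in some outer model, such that
\begin{enumerate}
\item $\mu\in X_\xi\prec K_0$, $\ X_\xi\cap\delta=c_\xi<\delta$ and $c_\xi\in\bigcap(\mu\cap X_\xi)$,
\item $X_{\xi+1}=\{f(c_\xi):f\in X_\xi,\ \dom(f)=\delta\}$, and
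\item the chain $(X_\xi:\xi<\delta)$ is continuous and its union is $K_0$.
\end{enumerate}
\end{definition}

For any resolution, $(H_{\delta^+},\in,\mu)^V$ is the $\delta$th iterate of $a^{X_0}$. Also, $X_0$ is cofinal in $(\delta^+)^V$, because clause 2 never increases $\sup(X_\xi\cap(\delta^+)^V)$.

\begin{theorem}\label{resolve}
There is a poset of size $\Delta$ that forces the following.
\begin{enumerate}
\item $\delta=\omega_1=\cf(\Delta)=|\Delta|$.
\item There is a resolution consisting of countable sets. In particular, $(\delta^+)^V$ has cofinality $\omega$.
\item There is a partition of $\Delta$ into cells, each of which belongs to $V$ and has size at most $\delta$ in $V$, such that every set of size at most $\delta$ in $V$ meets only finitely many cells.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{marker} is a triple $(K,A,\alpha)\in V$, where $K$ is a block, $A\subseteq K$ and $\alpha<\delta$. Consider finite sets $p$ consisting of
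\begin{itemize}
\item statements ``$c_\xi=c$'', where $\xi,c<\delta$,
\item statements ``$e_\xi(n)=y$'', where $\xi<\delta$, $n<\omega$ and $y\in K_0$, and
\item markers with distinct last coordinates.
\end{itemize}
A \emph{certificate} for $p$ consists of a resolution, surjections $e_\xi:\omega\to X_\xi$, and a set $Y_\alpha$ for each marker $(K,A,\alpha)\in p$. The statements in $p$ must be true, and each marker must satisfy:
\begin{enumerate}
\item[(a)] $K_0\in Y_\alpha\prec(K,\in,A)$, and $Y_\alpha$ is cofinal in the ordinals of $K$;
\item[(b)] $Y_\alpha\cap K_0=X_\alpha$ and $c_\alpha=\alpha$;
\item[(c)] if $(K',A',\alpha')\in p$ and $\alpha'<\alpha$, then $(K',A',\alpha')\in Y_\alpha$ and $Y_{\alpha'}\subseteq Y_\alpha$.
\end{enumerate}
Let $\bQ$ be the set of $p$ that have a certificate in $V^{\Col(\omega,\delta^+)}$, ordered by reverse inclusion. Then $\bQ\subseteq H_\Delta$, so $|\bQ|\le\Delta$. The existence of a certificate is $\Sigma^1_1$ in codes for $p$ and $K_0$. It is therefore absolute between transitive models of $\ZFC^-$ in which these sets are countable.

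\medskip
\noindent\emph{Claim 1.} $\emptyset\in\bQ$. If $p\in\bQ$, $K$ is a block containing $p$ and $K_0$, and $A\subseteq K$, then $p\cup\{(K,A,\alpha)\}\in\bQ$ for some $\alpha$.

\smallskip
\noindent\emph{Proof.}
Iterate $V$ by $\mu$ for $\Delta$ steps, with maps $i_{\xi\eta}$, and let $i=i_{0\Delta}:V\to N$. Then $i(\delta)=\Delta$. Work in an extension where all relevant sets are countable. The sequence
\[
\bigl(i_{\xi\Delta}[i_{0\xi}(K_0)],\ i_{0\xi}(\delta):\xi<\Delta\bigr)\tag{1}
\]
is a resolution in the sense of $N$. By absoluteness and elementarity, $\emptyset\in\bQ$.

Now take a certificate for $p$ and move it pointwise by $i$. This gives a chain of length $\delta$ with union $i[K_0]$. Continue the chain with (1), enumerate the new sets arbitrarily, and put $Y_\delta=i[K]$. The result is a certificate for $i(p)\cup\{(i(K),i(A),\delta)\}$ in the sense of $N$. The cofinality requirements in (a) hold because $i$ is continuous at ordinals of cofinality $\delta^+$. Absoluteness and elementarity give the claim. \hfill$\dashv$

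\medskip
For $r\in\bQ$, let $r\rest\alpha$ consist of the statements of $r$ with $\xi<\alpha$ and the markers of $r$ with last coordinate below $\alpha$.

\medskip
\noindent\emph{Claim 2.} Suppose $(K,A,\alpha)\in r\in\bQ$, and fix a certificate for $r$. Then $r\rest\alpha\in Y_\alpha$. If $r'\in\bQ\cap Y_\alpha$ and $r'\le r\rest\alpha$, then $r\cup r'\in\bQ$.

\smallskip
\noindent\emph{Proof.}
The first assertion follows from (b) and (c). Let $\pi:\bar K\to K$ invert the collapse of $Y_\alpha$. Then $\crit(\pi)=\alpha$ and $\pi(\alpha)=\delta$. Since $K\prec H_\Delta$, the model $\bar K$ believes that $\pi^{-1}(r')$ has a certificate in a collapse extension, relative to $\pi^{-1}(K_0)$ and $\pi^{-1}(\mu)$. As $\bar K$ is countable, such a certificate exists. Its resolution has length $\alpha$.

Move this certificate pointwise by $\pi$. We obtain a chain of length $\alpha$ whose union is $Y_\alpha\cap K_0=X_\alpha$. Use the moved certificate at indices below $\alpha$, and the certificate for $r$ at indices from $\alpha$ on.

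Since $\pi$ is elementary and fixes the ordinals below $\alpha$, the combined chain is a resolution and all statements of $r\cup r'$ are true. Clause (b) and the elementarity in (a) also transfer by $\pi$. Clause (c) holds because the markers of $r'$ and their new witnesses lie in $Y_\alpha$ and are included in $Y_\alpha$, respectively.

It remains to check cofinality for a marker $(K',A',\alpha')$ of $r'$. Its new witness is cofinal in $Y_\alpha\cap K'\cap\Ord$. The model $Y_\alpha$ contains an increasing cofinal map from $\delta^+$ to $K'\cap\Ord$, and $Y_\alpha\supseteq X_0$ is cofinal in $\delta^+$. So the witness is cofinal in $K'\cap\Ord$. \hfill$\dashv$

\medskip
Let $E=\{\gamma<\Delta:\cf^V(\gamma)=\delta^+\}$.

\medskip
\noindent\emph{Claim 3.} In $V^\bQ$, every unbounded subset of $\delta$ has a limit point below $\delta$, and every unbounded subset of $\Delta$ has a limit point in $E$.

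\smallskip
\noindent\emph{Proof.}
Let $\rho\in\{\delta,\Delta\}$, let $\dot C$ name an unbounded subset of $\rho$, and let $p\in\bQ$. Put $A^*=\{(r,\beta):r\Vdash\beta\in\dot C\}$. Choose a block $K$ containing $p$ and $K_0$ such that $(K,\in,A)\prec(H_\Delta,\in,A^*)$, where $A=A^*\cap K$. By Claim 1, take a condition $q=p\cup\{(K,A,\alpha)\}$. Set $\nu=\alpha$ if $\rho=\delta$, and $\nu=K\cap\Ord\in E$ if $\rho=\Delta$.

Let $r\le q$ and $\beta<\nu$, and fix a certificate for $r$. Then $Y_\alpha\cap\rho$ is a cofinal subset of $\nu$, so it contains some $\beta'>\beta$. By elementarity there is $(r',\beta'')\in A\cap Y_\alpha$ with $r'\le r\rest\alpha$ and $\beta''>\beta'$. By Claim 2, $r\cup r'$ is a condition, and it forces that $\dot C$ meets the interval $(\beta,\nu)$. Thus $q$ forces that $\nu$ is a limit point of $\dot C$. \hfill$\dashv$

\medskip
Let $g\subseteq\bQ$ be generic. Its statements define ordinals $c_\xi$ and functions $e_\xi$, and we let $X_\xi$ be the range of $e_\xi$. These form a resolution. Indeed, a violation of a universal requirement would appear in a single condition, contrary to its having a certificate. For each existential requirement, a certificate for any given condition supplies finitely many statements witnessing it. This applies to the totality of $e_\xi$, to the Tarski--Vaught test, and to each inclusion in clauses 1--3.

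Every ordinal below $\delta$ is now countable, so $\delta=\omega_1$ by Claim 3. Moreover $|K_0|=\omega_1$. By Claim 1, the blocks of the markers in $g$ cover $\Delta$, and there are at most $\delta$ such markers. Hence $|\Delta|=\omega_1$. By Claim 3, $\cf(\Delta)=\omega_1$ and $E$ is stationary in $\Delta$.

Every stationary subset of $\omega_1$ can be made to contain a club by an $\omega_1$-preserving poset of size $\omega_1$ \cite{AS}. Apply this to the trace of $E$ on a continuous cofinal sequence in $\Delta$. The two-step iteration has a dense subset of size $\Delta$, and it adds a club $D\subseteq E$ in $\Delta$ of order type $\omega_1$.

The set $D\cup\{0\}$ cuts $\Delta$ into half-open intervals. A set $b$ of size at most $\delta$ in $V$ meets only finitely many of them. Otherwise $b$ would be cofinal in a limit point of $D$, which has cofinality $\delta^+$ in $V$.

Finally, fix a cofinal $\omega$-sequence in $(\delta^+)^V$. Each interval has an injection into $(\delta^+)^V$ that belongs to $V$. Pulling back the $\omega$-sequence divides the interval into countably many sets of size at most $\delta$ in $V$. The image of $b$ under the injection is bounded, so $b$ meets finitely many of them. The nonempty sets obtained in this way are the cells of clause 3.
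\end{proof}

\section{Presenting a generic extension by an ideal}\label{s:code}

A normal ultrafilter in a generic extension need not be generic for any ideal. The next proposition arranges that it is, after adding Cohen subsets of $\omega_1$ and changing the ultrafilter on the new sets.

\begin{proposition}\label{code}
Suppose $V_0\models\ZFC+\CH$. Let $\kappa=\omega_1^{V_0}$ and $\delta=\omega_2^{V_0}$, and let $\Delta>\delta$ be regular in $V_0$. Suppose $V^*$ is a generic extension of $V_0$ by a poset of size at most $\Delta$, and that in $V^*$:
\begin{enumerate}
\item $\delta=\omega_1=\cf(\Delta)=|\Delta|$;
\item $\Delta$ is partitioned into cells, each of which belongs to $V_0$ and has size at most $\delta$ there, and every set of size at most $\kappa$ in $V_0$ meets finitely many cells;
\item $G_0$ is $V_0$-generic for $\Add(\omega_1,\delta)^{V_0}$, and $U$ is a $V_0[G_0]$-normal ultrafilter on $\kappa$.
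\end{enumerate}
Then there are a $V_0$-generic $G\in V^*$ for $\Add(\omega_1,\Delta)^{V_0}$, a normal ideal $\mathcal I$ on $\kappa$ in $W=V_0[G]$, and a $W$-generic ultrafilter $U^*$ for $\mathcal I$, such that $W[U^*]=V^*$. If $\Ult(V_0[G_0],U)$ is well-founded, then so is $\Ult(W,U^*)$.
\end{proposition}

\begin{proof}
Enumerate the cells by ordinals below $\delta$, and choose for each cell an injection into $\delta$ from $V_0$. Using a pairing function from $V_0$, we obtain an injection $e:\Delta\to\delta$ such that $e\rest b\in V_0$ whenever $b\subseteq\Delta$ has size at most $\kappa$ in $V_0$. Regard $G_0$ as a function on $\delta\times\kappa$, and define
\[
G(\beta,\xi)=G_0(e(\beta),\xi)\qquad(\beta<\Delta,\ \xi<\kappa).
\]
By $\CH$, every antichain of $\Add(\omega_1,\Delta)^{V_0}$ in $V_0$ is supported on such a set $b$. Hence $G$ is $V_0$-generic. For the same reason, every function from $\kappa$ to the ordinals in $W=V_0[G]$ belongs to $V_0[G_0]$.

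By the intermediate model theorem, $V^*=W[g]$, where $g$ is $W$-generic for a poset $\bQ\in W$ of size at most $\Delta$. In $W$, fix pairwise disjoint unbounded sets $Z_q\subseteq\Delta$ for $q\in\bQ$. In $V^*$, choose $T\subseteq\Delta$ such that
\begin{enumerate}
\item[(i)] for all $q\in\bQ$, $T\cap Z_q\ne\emptyset$ if and only if $q\in g$, and
\item[(ii)] $T$ has at most one point in each cell.
\end{enumerate}
This is done by a recursion of length at most $\omega_1$ along an enumeration of $g$. At each step the countably many cells already used are bounded in $\Delta$, so a suitable point exists. By (ii), $T\cap b$ is finite for every $b$ of size at most $\kappa$ in $V_0$.

We now write $T$ into the ultrafilter. Given $f:\kappa\to\Ord$ in $W$, choose in $V_0$ a set $b\subseteq\Delta$ of size $\kappa$ and an $\Add(\omega_1,b)$-name $\dot f$ for a function from $\kappa$ to $\Ord$ whose value is $f$. Also choose in $V_0$ a continuous increasing sequence $(b_\xi:\xi<\kappa)$ of countable sets with union $b$. Let $G^\xi$ agree with $G\rest(b\times\kappa)$, except that for $\beta\in b_\xi$,
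\[
G^\xi(\beta,\xi)=1\iff\beta\in T.
\]
The set of changed coordinates is a countable set in $V_0$, so $G^\xi$ is again $V_0$-generic. Define
\[
f^*(\xi)=\dot f^{G^\xi}(\xi).
\]
Since $T\cap b\in V_0$, we have $f^*\in W$.

\medskip
\noindent\emph{Claim.} Up to agreement on a club from $V_0$, the function $f^*$ does not depend on the choices made.

\smallskip
\noindent\emph{Proof.}
If $b\subseteq b'$, then $b'_\xi\cap b=b_\xi$ for club many $\xi$. So we may assume that two given names use the same $b$ and the same sequence. Some condition $p\subseteq G$ forces them to be equal. For all sufficiently large $\xi$ we have $p\subseteq G^\xi$, and then the two names have the same value. \hfill$\dashv$

\medskip
Identify sets with their characteristic functions, and put
\[
U^*=\{A\in\wp(\kappa)^W:A^*\in U\}.
\]
Every club from $V_0$ belongs to $U$, so this is well defined. Modulo such clubs, the operation $f\mapsto f^*$ fixes the functions of $V_0$ and commutes with Boolean operations and with pointwise comparison of functions. Thus $U^*$ is an ultrafilter containing no bounded set.

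If $f$ is regressive, choose $\dot f$ to be forced to be regressive. Then $f^*$ is regressive, so it has some constant value $\zeta$ on a set in $U$, and $f^{-1}\{\zeta\}\in U^*$. Hence $U^*$ is $W$-normal. The map $[f]_{U^*}\mapsto[f^*]_U$ is order preserving, which proves the last assertion of the proposition. Finally, for $A_\beta=\{\xi<\kappa:G(\beta,\xi)=1\}$, the definition of $G^\xi$ gives
\[
A_\beta\in U^*\iff\beta\in T.\tag{2}
\]

Work in $W$, and choose $\bQ$-names $\dot U$ and $\dot T$ for $U^*$ and $T$. Restrict $\bQ$ below a condition in $g$ that forces (i), (2) and the $W$-normality of $\dot U$. Let
\[
\mathcal I=\{A\subseteq\kappa:\ \Vdash A\notin\dot U\}.
\]
This is a normal ideal. The map sending $A$ to the Boolean value $\|A\in\dot U\|$ embeds $\wp(\kappa)/\mathcal I$ into the completion of $\bQ$.

The embedding is dense. Indeed, let $q\in\bQ$. By (i), $q$ forces $\dot T\cap Z_q\neq\emptyset$, so $\|\beta\in\dot T\|\ne0$ for some $\beta\in Z_q$. By (i) and (2),
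\[
0<\|A_\beta\in\dot U\|=\|\beta\in\dot T\|\le q.
\]
It follows that $U^*$ is $W$-generic for $\mathcal I$ and that $W[U^*]=W[g]=V^*$.
\end{proof}

\section{Ideals that preserve $\omega_2$}

\begin{proof}[Proof of Theorem \ref{main}]
The mouse $\M$ satisfies $\GCH$. Let $\mu$ be its normal measure on $\delta$, and put $\kappa=\omega_1^\M$ and $\Delta=(\delta^{++})^\M$. Let $V^*$ be a generic extension of $\M$ by the poset of Theorem \ref{resolve}, with resolution $(X_\xi,c_\xi:\xi<\delta)$.

In $V^*$ we have $\delta=\omega_1$, so the $\omega_1$th iterate of $a^{X_0}$ is $(H_{\delta^+},\in,\mu)^\M$. By Proposition \ref{solution}, $a^{X_0}$ has a solution $(G_1\times G_0,U)$ in $V^*$. All subsets of $\bP$ in $\M$, and all nice $\bP$-names in $\M$ for functions from $\kappa$ to $\kappa$, lie in $H_{\delta^+}^\M$. Therefore $G_1\times G_0$ is $\M$-generic for
\[
\bigl(\Col(\omega_1,<\delta)\times\Add(\omega_1,\delta)\bigr)^\M,
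\]
and $U$ is $\M[G_1\times G_0]$-normal.

Put $V_0=\M[G_1]$. This model satisfies $\CH$, has $\omega_1=\kappa$ and $\omega_2=\delta$, and has the same countable sets of ordinals as $\M$. Every set of ordinals of size $\kappa$ in $V_0$ is covered by a set of size less than $\delta$ in $\M$. Also, $V^*$ is a generic extension of $V_0$ by a poset of size at most $\Delta$. So Proposition \ref{code} applies and gives $W=V_0[G]$, $\mathcal I$ and $U^*$.

The model $W$ is a generic extension of $\M$ by $\Col(\omega_1,<\delta)\times\Add(\omega_1,\Delta)$. It satisfies $\CH$, $\delta=\omega_2$ and $2^{\omega_1}=\Delta=\omega_4$. This is clause 1.

Since $\delta$ is a cardinal in $W[U^*]=V^*$, some $A\in U^*$ forces over $W$ that $\delta$ remains a cardinal. The restriction of $\mathcal I$ to $A$ is a normal $\omega_2$-preserving ideal. This is clause 2.

Suppose $\mathcal J\in W$ is a precipitous ideal on $\kappa$, and let $U'$ be $W$-generic for it. Then $W[U']$ is a generic extension of $\M$ by a poset of size $\Delta$. The ordinals of $\Ult(\M,U'\cap\M)$ embed into those of $\Ult(W,U')$, so $\Ult(\M,U'\cap\M)$ is well-founded. This contradicts Proposition \ref{nosmall} and proves clause 3.
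\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\delta$ be supercompact, let $\mu$ be a normal measure on $\delta$, and put $\Delta=\delta^{++}$. Foreman, Magidor and Shelah \cite{FMS} showed that $\Col(\omega_1,<\delta)$, and hence $\bP$, forces that there is a normal $\omega_2$-saturated ideal $\dot{\mathcal J}$ on $\omega_1$. Let $\bR\subseteq V_\delta$ be a dense subset of $\bP*\wp(\omega_1)/\dot{\mathcal J}$. It is $\delta$-c.c., so $\bR$ is a regular suborder of its image under the ultrapower by $\mu$. Thus
\[
B=\{c<\delta:\bR\cap V_c\text{ is a regular suborder of }\bR\}\in\mu.
\]

Let $g$ be generic for the poset of Theorem \ref{resolve}, with resolution $(X_\xi,c_\xi:\xi<\delta)$. For all large $\xi$ we have $B\in X_\xi$, and so $c_\xi\in B$. In $V[g]$, therefore, $\bR$ is the union of a continuous $\omega_1$-chain of countable regular suborders. A maximal antichain of $\bR$ restricts to a maximal antichain of one of these suborders, and this restriction is already maximal in $\bR$. Hence $\bR$ is c.c.c.\ in $V[g]$.

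Let $V^*$ be a generic extension of $V[g]$ by $\bR$. The conclusions of Theorem \ref{resolve} still hold in $V^*$. The $\bR$-generic gives a $V$-generic $G_1\times G_0\subseteq\bP$ and a $V[G_1\times G_0]$-normal ultrafilter $U$. By saturation, $\Ult(V[G_1\times G_0],U)$ is well-founded.

Apply Proposition \ref{code} to $V_0=V[G_1]$, obtaining $W$, $\mathcal I$ and $U^*$. In $W[U^*]=V^*$, the ultrapower $\Ult(W,U^*)$ is well-founded, $\omega_2^W=\delta$ is a cardinal, and $\omega_3^W=(\delta^+)^V$ has cofinality $\omega$. Restrict $\mathcal I$ to a set in $U^*$ that forces these three statements.
\end{proof}

The ideals constructed here collapse $\omega_3$ and $\omega_4$, and they are defined from names for ultrafilters. We do not know whether an ideal on $\omega_1$ that preserves every cardinal above $\omega_1$ must be precipitous, or whether the nonstationary ideal can itself be a counterexample to Question \ref{bt}.

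\end{document}
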